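# Three-body scattering hypervolume of two-component fermions with arbitrary masses: expansions to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two identical fermions and a third particle of arbitrary mass, colliding at zero energy with orbital angular momentum $L=1$. The potentials are bounded and of finite range, with no two-body bound state and no zero-energy resonance. We prove that the three-body wave function exists, is unique, and has 111- and 21-expansions to all orders, and we give a recursion that generates every term from one family of hypergeometric functions. This defines the scattering hypervolume $D$ for every mass ratio, and we find its logarithmic scale dependence in closed form. By asymptotic matching we obtain the low-energy three-body $T$-matrix element in the presence of two-body interactions. It is linear in $D$, as conjectured by Zhang, Wang, and Tan. We also calculate $D$ exactly for zero-range interactions with a negative scattering length, at all mass ratios below the Efimov threshold.

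## I. INTRODUCTION

Two-component Fermi gases can be prepared from two spin states of one isotope or from two atomic species. Their two-body collisions at low energy are described by a few parameters, starting with the scattering length $a_0$. Three-body collisions require a further parameter, the scattering hypervolume $D$. Tan introduced it for identical bosons as a coefficient in the large-distance expansion of the zero-energy wave function [1]. It has since been defined for distinguishable particles [2], for spin-polarized fermions [3], for bosons with nonzero angular momentum [4], and in two dimensions [5]. It has also been computed with multichannel atomic potentials [6].

The closest earlier work is that of Zhang, Wang, and Tan [7], who treated two spin-$\downarrow$ fermions and one spin-$\uparrow$ fermion of equal mass. They constructed the 111-expansion (all particles far apart) and the 21-expansions (one particle far from a pair) through the fifth inverse power of the distance, where $D$ appears. They left open the case of unequal masses. They obtained the $T$-matrix element only without two-body interactions, and conjectured that it remains linear in $D$ with them. They evaluated $D$ in the Born approximation.

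The expansions in Refs. [1–5,7] are formal. To our knowledge it has not been shown that a true solution of the Schrödinger equation with pair interactions has such an expansion. Rigorous results are known for purely three-body potentials [8] and for the leading decay of zero-energy bound states [9].

We use several known ideas. The matching of the two kinds of expansion is due to Tan [1]. Hypergeometric solutions of the hyperangular equation are standard [10]. Petrov found how the $s$-wave zero-range kernel of the present system acts on powers, and obtained from it the recombination rate [11]. Zero-range bosons at zero energy have been solved by transform methods [12]. Conical partitions of unity combined with Hardy's inequality are used in Ref. [9].

In Sec. II we state the expansions to all orders and for all masses, and give the scale dependence of $D$. In Sec. III we derive the $T$-matrix element with two-body interactions. In Sec. IV we calculate $D$ for a large scattering length. The proofs and longer calculations are in the appendices.

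## II. ASYMPTOTIC BEHAVIOR OF THE THREE-BODY WAVE FUNCTION

Particles 1 and 2 are identical fermions of mass $m_F$, and particle 3 has mass $m_3$. Let

$$
u=\sin\varphi=\frac{m_F}{m_F+m_3},\quad c=\cos\varphi,\quad \chi=\frac\pi4-\frac\varphi2,\quad w=2\sin\chi=\sqrt{2-2u}. \tag{1}
$$

With $\mathbf s=\mathbf r_1-\mathbf r_2$, we use the Jacobi coordinates

$$
\begin{aligned}
&\mathbf x_1=\mathbf r_2-\mathbf r_3, &&\mathbf x_2=\mathbf r_1-\mathbf r_3, &&\mathbf x_3=\mathbf s/w,\\
&\mathbf y_1=\frac{\mathbf x_2-u\mathbf x_1}{c}, &&\mathbf y_2=\frac{\mathbf x_1-u\mathbf x_2}{c}, &&\mathbf y_3=\frac{\mathbf x_1+\mathbf x_2}{2\cos\chi}.
\end{aligned}\tag{2}
$$

Each pair $(\mathbf x_i,\mathbf y_i)$ is an orthonormal coordinate system for the same point $X\in\mathbb R^6$. We write $\rho=|X|$ and $\theta_i=\arctan(y_i/x_i)$. The distance from particle $i$ to the center of mass of the other two is $R_i=c_iy_i$, with $c_1=c_2=c$ and $c_3=\cos\chi$. For equal masses, $\varphi=\chi=\pi/6$ and $\rho=2B/\sqrt3$, where $B$ is the hyperradius of Ref. [7].

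In units of $\hbar^2/2\mu$, where $\mu=m_Fw^2/2$ is the reduced mass of particles 1 and 3, the Schrödinger equation is

$$
H\Psi=0,\qquad H=-\Delta+\sum_{i=1}^3v_i(x_i)+v_0(X). \tag{3}
$$

The pair potentials $v_1=v_2$ and $v_3$ are real, bounded, and of finite range. So is the three-body potential $v_0=2\mu U/\hbar^2$, which depends only on the three distances and is symmetric in particles 1 and 2.

All zero-energy functions below are antisymmetric in particles 1 and 2, and have odd parity, $L=1$, and $M=0$. Let $\mathcal H$ be the space of such functions in $L^3(\mathbb R^6)$ with $\int|\nabla f|^2<\infty$. We make two assumptions.

**(A1)** For some $\delta>0$, $-(1-\delta)\Delta_{\mathbf x}+v_i\ge0$. For $i=3$ this is required only on odd functions.

**(A2)** The equation $Hf=0$ has no nonzero solution in $\mathcal H$.

The first excludes two-body bound states and zero-energy resonances. The second excludes a three-body bound state at exactly zero energy. Both hold for all repulsive potentials.

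### A. The 111-expansion and the 21-expansions

Near a plane $\mathbf x_i=0$, each term of the 111-expansion will have the form

$$
\sum_{lm}Y_{lm}(\hat{\mathbf x})\left[\hat j_l(x;\Delta_{\mathbf y})\,C_{i,lm}(\mathbf y)+\hat n_l(x;\Delta_{\mathbf y})\,A_{i,lm}(\mathbf y)\right]. \tag{4}
$$

Here $\hat j_l=x^l+\cdots$ and $\hat n_l=x^{-l-1}+\cdots$ are the free solutions of Appendix A, with $k^2$ replaced by $\Delta_{\mathbf y}$. We call $C$ the regular amplitude and $A$ the singular amplitude. The two-body equation requires

$$
A_{i,lm}=-\alpha_{il}(\Delta_{\mathbf y})\,C_{i,lm}, \tag{5}
$$

where the power series $\alpha_{il}(k^2)=\sum_j\alpha_{il,j}k^{2j}$ is fixed by the phase shift.

Let $\Omega_{l\lambda}$ be the product $Y_l(\hat{\mathbf x})Y_\lambda(\hat{\mathbf y})$ coupled to $L=1$, $M=0$. Odd parity requires $\lambda=l\pm1$. Define

$$
W^\nu_{l\lambda}=N^\nu_{l\lambda}\,\rho^{\nu-2}\frac{\sin^\lambda\theta}{\cos^{l+1}\theta}\;{}_2F_1\!\left(\tfrac{\lambda-l+1+\nu}2,\tfrac{\lambda-l+1-\nu}2;\lambda+\tfrac32;\sin^2\theta\right)\Omega_{l\lambda}, \tag{6}
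$$

$$
N^\nu_{l\lambda}=\frac{\Gamma\big(\frac{l+\lambda+2+\nu}2\big)\,\Gamma\big(\frac{l+\lambda+2-\nu}2\big)}{\Gamma(l+\frac12)\,\Gamma(\lambda+\frac32)} .
$$

This is the hyperspherical solution of Laplace's equation that has degree $\nu-2$ and is smooth at $\mathbf y=0$ [10]. By Gauss's connection formula [13], its leading singular and regular terms at $\mathbf x=0$ are

$$
\frac{y^{\nu+l-1}}{x^{l+1}}\,\Omega_{l\lambda}
\qquad\text{and}\qquad
\frac{N^\nu_{l\lambda}\,\Gamma(\lambda+\frac32)\,\Gamma(-l-\frac12)}{\Gamma\big(\frac{\lambda-l+1+\nu}2\big)\Gamma\big(\frac{\lambda-l+1-\nu}2\big)}\,x^ly^{\nu-l-2}\,\Omega_{l\lambda}. \tag{7}
$$

It is smooth on the other two planes, so its regular amplitudes there are Taylor coefficients.

For $\mathrm{Re}\,\nu<3$, the only poles of $W^\nu_{l\lambda}$ are simple ones at $\nu=-(l+\lambda+2)-2j$, with $j=0,1,\dots$. Choose a length $b>0$, and let $W^{\nu,p}_{i,l\lambda}$ be $p!$ times the coefficient of $\epsilon^p$ in the Laurent series of $(c_i/b)^\epsilon\,W^{\nu+\epsilon}_{l\lambda}(\mathbf x_i,\mathbf y_i)$. This function is harmonic off the plane $i$. Its singular amplitude is that of Eq. (7) multiplied by $\ln^p(R_i/b)$.

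The recursion starts from $\Psi^{(0)}=s_z$. Given the regular amplitudes $C^{(n')}$ of the terms $\Psi^{(n')}$ with $n'<n$, set

$$
A^{(n)}_{i,lm}=-\sum_{j\ge0}\alpha_{il,j}\,\Delta_{\mathbf y}^j\,C^{(n-2l-1-2j)}_{i,lm}, \tag{8}
$$

with $C^{(n')}=0$ for $n'<0$. By scaling and symmetry this is a finite sum,

$$
\sum_mY_{lm}A^{(n)}_{i,lm}=\sum_{\lambda,p}\sigma^{(n)}_{il\lambda p}\,y_i^{\,l+2-n}\ln^p(R_i/b)\,\Omega_{l\lambda}.
$$

The next term is then

$$
\Psi^{(n)}=\sum_{i,l,\lambda,p}\sigma^{(n)}_{il\lambda p}\,W^{3-n,p}_{i,l\lambda}+h_n . \tag{9}
$$

It scales as $\rho^{1-n}$ up to logarithms. Each step requires only differentiation of known functions.

The function $h_n$ is homogeneous and harmonic for $X\ne0$, and the recursion does not fix it. It equals $P_K/\rho^{2K+4}$, where $P_K$ is a harmonic polynomial of odd degree $K=n-5$. In the third Jacobi system there is one such polynomial for each odd $l$ and each $\lambda=l\pm1$ with $l+\lambda\le K$. Thus $(K+1)/2$ three-body constants enter at order $\rho^{-K-4}$. The first one is the scattering hypervolume, which we define by

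$$
h_6=-\frac{D\,s_z}{\pi^3c^3\rho^6}. \tag{10}
$$

Our main result, proved in Appendix B, is the following.

**Theorem.** *Assume (A1) and (A2). For every mass ratio, Eq. (3) has exactly one polynomially bounded solution $\Psi$ for which $\Psi-s_z$ is bounded in every region where the ratios $x_i/x_j$ are bounded. There are unique functions $h_n$ such that, as $\rho\to\infty$,*

$$
\Psi\sim\sum_{n\ge0}\Psi^{(n)}\qquad\text{(111-expansion)}, \tag{11}
$$

$$
\Psi\sim\sum_{n\ge0}\sum_{lm}Y_{lm}(\hat{\mathbf x}_i)\,\psi_{il}(x_i;\Delta_{\mathbf y_i})\,C^{(n)}_{i,lm}(\mathbf y_i)\qquad\text{(21-expansions)}. \tag{12}
$$

*Here $\psi_{il}$ is the two-body function of Appendix A. For any $N$, and any fixed $r$ larger than the range, finitely many terms approximate $\Psi$ and $\nabla\Psi$ with error $O(\rho^{-N})$. This holds uniformly for Eq. (11) where all $x_i\ge r$, and for Eq. (12) where $x_i\le2r$.*

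A new power of the logarithm can arise only at a pole, that is, at $n=6,8,\dots$. Hence $\Psi^{(n)}$ has no logarithm for $n\le5$, and at most $\lfloor n/2\rfloor-2$ powers for $n\ge6$. In particular, at fixed ratios $x_i/x_j$ the remainder after the term containing $D$ is $O(\rho^{-6}\ln\rho)$.

To display the first terms, let $W^\nu$ be the $s$-wave function (6), normalized to have singular part $y^{\nu-1}\hat y_z/x$:

$$
W^\nu=y_z\,\rho^{\nu-3}\,\Phi_\nu(\theta),\qquad
\Phi_\nu(\theta)=\frac{\nu\cos\nu\theta-\cot\theta\,\sin\nu\theta}{\nu\cos(\pi\nu/2)\cos\theta\,\sin^2\theta}. \tag{13}
$$

Set $\mathcal W^\nu=W^\nu(\mathbf x_1,\mathbf y_1)-W^\nu(\mathbf x_2,\mathbf y_2)$. On the plane $\mathbf x_1=0$ we have $\mathbf y_2=-u\mathbf y_1$ and $\theta_2=\varphi$. The regular value of $\mathcal W^\nu$ there is therefore $\kappa(\nu)\,y^{\nu-2}\hat y_z$, with

$$
\kappa(\nu)=\frac{\nu^2-1}{\nu}\tan\frac{\pi\nu}2+u\,\Phi_\nu(\varphi). \tag{14}
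$$

This even function is $-\lambda(\nu-1)$ in the notation of Petrov [11]. Its values $\kappa_j=\kappa(j)$ are

$$
\kappa_2=\frac uc,\qquad \kappa_1=-\frac2\pi\Big(2+\frac1u-\frac{\varphi}{u^2c}\Big),\qquad \kappa_0=-\frac\pi2+\frac{1-\varphi\cot\varphi}{uc}.
$$

Since $s_z=cy_{1z}-(1-u)x_{1z}$, the recursion gives

$$
\begin{aligned}
&\Psi^{(1)}=\sigma_1\mathcal W^2,\qquad \Psi^{(2)}=\sigma_2\mathcal W^1,\\
&\Psi^{(3)}=\sigma_3\mathcal W^0+3(1-u)a_1\Big(\frac{x_{1z}}{x_1^3}-\frac{x_{2z}}{x_2^3}\Big)-\frac{3\tilde a_1s_z}{s^3},
\end{aligned}\tag{15}
$$

with $\sigma_1=-ca_0$, $\sigma_2=ua_0^2$, and $\sigma_3=-u\kappa_1a_0^3$.

For equal masses these are the terms of Ref. [7], and the $s$-wave function with $\nu=-3$ also coincides with theirs. The two definitions of $D$ then agree if $a_1=\tilde a_1=0$. Otherwise they may differ by a constant built from the two-body parameters.

### B. Dependence of $D$ on the scale and on the three-body potential

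Since $\Psi$ does not depend on $b$, the hypervolume must: $D_b-D_{b'}=\beta\ln(b/b')$. In Appendix C we find

$$
\begin{aligned}
\beta=-\frac{32\pi^2uc^3}{3w^2}\,a_0^3\Big\{&u\kappa_1a_0^2\,(\kappa_0\kappa_1a_0-2r_0)+\frac{6\kappa_1}{c^2}\big[(1-u)a_1+\tilde a_1\big]\\
&+\frac{12c}{\pi}\Big[a_1Q(\varphi)+\frac{2\tilde a_1}{w^3}Q(\chi)\Big]\Big\},
\end{aligned}\tag{16}
$$

$$
Q(\theta)=\frac{1+2\cos^2\theta}{\cos^3\theta}-\frac{\theta\cos2\theta}{\sin\theta\,\cos^4\theta}.
$$

For equal masses, with $\omega=\sqrt3-\pi/3$, this becomes

$$
\beta=\frac{8\pi}9a_0^3\Big[4\omega^2\Big(7\sqrt3-\frac{24}\pi\Big)a_0^3-18\omega a_0^2r_0-6(3\sqrt3+2\pi)(a_1+2\tilde a_1)\Big].
$$

All four coefficients agree with Ref. [7].

Now change $U$ to $U'$, keeping the pair potentials and (A2). By the theorem, $f=\Psi'-\Psi$ starts with $-(D'-D)s_z/(\pi^3c^3\rho^6)$. Green's identity on a large sphere gives

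$$
\int d^6X\,\Psi\,(v_0'-v_0)\,\Psi'=\lim\oint(\Psi\,\partial_\rho f-f\,\partial_\rho\Psi)=\frac{w^2}{c^3}(D'-D).
$$

We used that $s_z^2$ integrates to $\pi^3w^2/6$ over the unit sphere. The higher terms and the neighborhoods of the planes contribute $O(1/\rho)$, up to logarithms. Since $d^3x_1d^3x_2=c^3d^6X$,

$$
D'-D=\frac{m_F}{\hbar^2}\int d^3x_1\,d^3x_2\;\Psi\,(U'-U)\,\Psi'. \tag{17}
$$

This is exact at any interaction strength. Its first-order form without pair potentials is the Born formula of Ref. [7].

## III. THREE-BODY LOW-ENERGY SCATTERING

This section uses matched asymptotic expansions, as do Refs. [1,7]. Its error estimate comes from power counting and is not part of the theorem.

Let $\hbar\mathbf k_i$ and $\hbar\mathbf q_i$ be the incoming and outgoing momenta in the center-of-mass frame, at energy $E=\hbar^2k^2/2\mu$. In the normalization of Ref. [7],

$$
\Psi_{\rm in}=\tfrac12\big(e^{i\mathbf k_1\cdot\mathbf r_1+i\mathbf k_2\cdot\mathbf r_2}-e^{i\mathbf k_1\cdot\mathbf r_2+i\mathbf k_2\cdot\mathbf r_1}\big)e^{i\mathbf k_3\cdot\mathbf r_3},
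$$

$$
T=-\frac{2m_F}{\hbar^2}\int d^3x_1d^3x_2\,e^{-i\sum_j\mathbf q_j\cdot\mathbf r_j}\,\mathcal V\,\Psi_E ,
$$

where $\mathcal V$ is the total potential. Equivalently, $T$ is $2c^3/w^2$ times the on-shell Fourier transform of the source $-(\Delta+k^2)\Psi_E$. We take generic momenta, away from the singularities due to spectators and on-shell rescattering. We assume that $1/k$ exceeds all lengths of the zero-energy problem.

At $\rho\sim1/k$, write $\Psi_E=\sum_n\Psi_E^{(n)}$, where $\Psi_E^{(0)}=\Psi_{\rm in}$ and $n$ counts powers of those lengths. The pair energy is now $k^2+\Delta_{\mathbf y}$. So Eqs. (4) and (8) hold for $\mathbf y\neq0$ with $\Delta_{\mathbf y}$ replaced by $k^2+\Delta_{\mathbf y}$. For $n\geq 1$, $\Psi^{(n)}_E$ is the outgoing solution of

$$
-(\Delta+k^2)\Psi^{(n)}_E=\sum_{i,lm}\frac{4\pi(-1)^l}{(2l-1)!!}\,\mathcal Y_{lm}(\nabla_{\mathbf x_i})\delta(\mathbf x_i)\;{\rm Pf}A^{(n)}_{i,lm}(\mathbf y_i)+J^{(n)}_0 . \tag{18}
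$$

Here $\mathcal Y_{lm}(\mathbf p)=p^lY_{lm}(\hat{\mathbf p})$. The distribution ${\rm Pf}A$ is the finite part at $\epsilon=0$ of $(R_i/b)^\epsilon A$. The term $J_0^{(n)}$ is a source supported at $X=0$, which must be fixed by matching to the region $\rho\ll1/k$.

In that region $\Psi_{\rm in}\simeq i(\mathbf k_1-\mathbf k_2)\cdot\mathbf s/2$. The part of $\Psi_E$ of first order in $k$ is thus the zero-energy solution of the theorem, with $\hat{\mathbf z}$ replaced by $i(\mathbf k_1-\mathbf k_2)/2$.

A point source with $K$ derivatives produces a field of order $\rho^{-K-4}$. If it matches an inner term of order $k^j$, dimensional analysis gives $n=j+K+4$. Antisymmetry requires $K\ge1$ and $j\ge1$. Hence $J_0^{(n)}=0$ for $n\le5$, and only $j=K=1$ contributes at $n=6$.

To find $J_0^{(6)}$, note that $-\Delta W^\nu_{l\lambda}$ is exactly a plane source of the form in Eq. (18). For noninteger $\nu$, homogeneity forbids an additional point source, and the identity extends to the Laurent coefficients in $\nu$. The plane sources in Eq. (18) therefore reproduce precisely the $W$ terms of Eq. (9), including their finite parts. The point source must reproduce $h_6$ and nothing else.

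From $-\Delta(4\pi^3\rho^4)^{-1}=\delta(X)$ we obtain

$$
J_0^{(6)}=\frac{iwD_b}{2c^3}\,(\mathbf k_1-\mathbf k_2)\cdot\nabla_{\mathbf x_3}\delta(X).
$$

Let $(\mathbf p_i,\mathbf p_i')$ be the outgoing wave vectors conjugate to $(\mathbf x_i,\mathbf y_i)$, so that $\mathbf p_3=w(\mathbf q_1-\mathbf q_2)/2$. The Fourier transform of Eq. (18) gives

$$
T=\sum_{n=2}^6T^{(n)}-\frac{D_b}2\,(\mathbf k_1-\mathbf k_2)\cdot(\mathbf q_1-\mathbf q_2)+O(k^3\ln k), \tag{19}
$$

$$
T^{(n)}=\frac{8\pi c^3}{w^2}\sum_{i,lm}\frac{(-i)^l\,\mathcal Y_{lm}(\mathbf p_i)}{(2l-1)!!}\;{\rm Pf}\!\int d^3y\,e^{-i\mathbf p_i'\cdot\mathbf y}A^{(n)}_{i,lm}(\mathbf y). \tag{20}
$$

The term $T^{(n)}$ scales as $k^{n-4}$, except that $T^{(6)}$ also contains $\frac\beta2\ln(kb)\,(\mathbf k_1-\mathbf k_2)\cdot(\mathbf q_1-\mathbf q_2)$. This cancels the $b$ dependence of $D_b$.

By Eq. (8), the $T^{(n)}$ depend on the potentials only through $a_0,r_0,r_0',a_1,r_1,a_2,\tilde a_1$, and $\tilde r_1$. All other information enters through $D$, linearly, and with the same coefficient as without two-body interactions. Equation (19) thus confirms the conjecture of Ref. [7] and extends it to unequal masses.

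## IV. LARGE SCATTERING LENGTH

In the zero-range model, $\alpha_{10}=\alpha_{20}=a_0$ and all other $\alpha_{il}$ vanish. Let $m_F/m_3<13.607$. Then there is no Efimov effect, and $\kappa(it)<0$ for all real $t$ [11,14]. We impose the usual condition without a three-body resonance, $\Psi=o(\rho^{-2})$ at $\rho\to0$, and define $D$ by Eqs. (9) and (10).

For $a_0<0$ we construct the wave function in Appendix D. With $\mathcal L(t)=\ln[-\kappa(it)]$, the result is

$$
D_b=\beta\left[\ln\frac{b}{c|a_0|}-\frac{\kappa'(1)}{\kappa_1}-\frac{\kappa'(2)}{\kappa_2}-\mathcal L(0)+\pi\int_0^\infty\frac{\mathcal L(t)-\mathcal L(0)}{\sinh^2\pi t}\,dt\right], \tag{21}
$$

$$
\beta=-\frac{16\pi^2}3(1+u)\,u^2c\,\kappa_0\kappa_1^2\,a_0^6 .
$$

In particular, $D$ vanishes for every $b$ at $m_F/m_3\approx8.62$, where $\kappa_1=0$.

For equal masses, $\kappa'(1)/\kappa_1=-3/4$, $\kappa'(2)/\kappa_2=5\sqrt3\,\pi/4-3/2$, and $\mathcal L(0)=\ln(7\pi/6-4/\sqrt3)$. The integral is easily estimated by hand. Its integrand equals $0.02416$, $0.01075$, $0.00151$, and $0.00012$ at $t=0,\frac12,1,\frac32$, and the trapezoidal rule gives $0.0122$. Therefore

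$$
D_b\approx23.50\,a_0^6\left[\ln\frac b{|a_0|}-4.67\right]. \tag{22}
$$

The mass dependence can be checked against a known result. Continuing $|a_0|$ to $a_0e^{i\pi}$, with $a_0>0$, gives ${\rm Im}\,D=-\pi\beta$. By the argument of Ref. [7], the recombination rate per unit volume is $2|{\rm Im}\,D|\,\bar\epsilon\,n_\downarrow^2n_\uparrow/\hbar$, where $\bar\epsilon$ is the mean kinetic energy of the identical fermions. This reproduces Eq. (12) of Petrov [11] for all the mass ratios considered. For equal masses, $2\pi\beta/a_0^6=147.6$ is his coefficient 148. The new content of Eq. (21) is the real, elastic part.

## V. SUMMARY AND DISCUSSION

We extended the 111- and 21-expansions of two-component fermions to arbitrary masses and to all orders. We proved that they describe a unique solution of the Schrödinger equation, uniformly in all directions. The hypervolume is the first of a sequence of three-body constants, and its scale dependence is given by Eq. (16). It enters the $T$-matrix element linearly in the presence of two-body interactions, and for zero-range interactions it is given by Eq. (21).

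The theorem does not cover two-body bound states. In that case the recursion is unchanged, but outgoing atom–dimer waves must be added as in Ref. [7], and our proof does not control them. It also does not cover van der Waals tails. Equation (21) is a statement about the zero-range model, and we have not estimated how finite-range potentials approach it.

## APPENDIX A: TWO-BODY SPECIAL FUNCTIONS

Let $j_l$ and $n_l$ be the spherical Bessel functions, and define

$$
\hat j_l(x;k^2)=\frac{(2l+1)!!}{k^l}\,j_l(kx),\qquad \hat n_l(x;k^2)=-\frac{k^{l+1}}{(2l-1)!!}\,n_l(kx).
$$

Both are entire in $k^2$. They contain the powers $x^{l+2j}$ and $x^{-l-1+2j}$, respectively, so the decomposition (4) is unique.

The radial solution of $(-\Delta_{\mathbf x}+v_i)\psi=k^2\psi$ that is regular at the origin can also be chosen entire in $k^2$. Outside the range it is a combination of $\hat j_l$ and $\hat n_l$. The coefficient of $\hat j_l$ is nonzero at $k=0$, because a decaying zero-energy solution would violate (A1). Dividing by this coefficient gives a solution $\psi_{il}(x;k^2)$ that is analytic near $k^2=0$. Outside the range,

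$$
\psi_{il}=\hat j_l-\alpha_{il}(k^2)\,\hat n_l,\qquad \alpha_{il}=-(2l+1)!!\,(2l-1)!!\;\frac{\tan\delta_{il}}{k^{2l+1}}. \tag{A.1}
$$

For unlike particles, $k^{2l+1}\cot\delta_l=-1/a_l+r_lk^2/2+r_l'k^4/24+\cdots$. Hence $\alpha_{10}=a_0+a_0^2r_0k^2/2+\cdots$ and $\alpha_{11}=3a_1+\cdots$.

Tildes denote the parameters of the two identical fermions, for which $l$ is odd. The scaling of $\mathbf x_3$ gives $\alpha_{31}=3\tilde a_1/w^3+\cdots$.

## APPENDIX B: PROOF OF THE 111-EXPANSION AND THE 21-EXPANSIONS

Fix $r$ larger than the range. We call $\{x_i\le2r\}$ the *tubes* and $\{x_i<\varepsilon y_i\}$ the *cones*. The cones are disjoint for small $\varepsilon$. A function has *exterior order* $\gamma$ if it is $O(\rho^\gamma)$ outside the cones for every small $\varepsilon>0$. We use Hardy's inequality $\int|f|^2/x_i^2\le4\int|\nabla_{\mathbf x_i}f|^2$.

*Step 1. Approximate solutions.* Let $h$ be $s_z$ or a decaying harmonic $P_K/\rho^{2K+4}$, and let $d$ be its degree. Run the recursion starting from $h$, with the degrees shifted accordingly and no further homogeneous terms. This gives terms $h^{(n)}$ of degree $d-n$. By linearity, Eq. (11) is the sum of the series started from $s_z$ and from the $h_n$.

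By Eq. (8), $h^{(n)}$ is singular only in partial waves with $2l+1\le n$. So for $n\ge1$, in the region where all $x_i\ge r$,

$$
h^{(n)}=O(\rho^{d-n+l+1})=O(\rho^{d+(1-n)/2}), \tag{B.1}
$$

up to logarithms. The same bound holds for its gradient. Each power of $y_i$ in the shell $r\le x_i\le2r$ therefore receives finitely many contributions.

By Eqs. (4), (5), and (A.1), these contributions add up to the series (12). That series solves $(-\Delta_{\mathbf x}+v_i-\Delta_{\mathbf y})\Psi=0$ order by order, by the definition of $\psi_{il}$.

Given $N$, truncate both series late enough that they and their gradients differ by $O(y_i^{-N})$ in the shells, and that the truncated series (12) solves its equation to that accuracy. Join them with a smooth cutoff in $x_i$, and cut the result off in a ball around the origin. We obtain a function $Z[h]$ with the following properties:

- $HZ[h]=O(\rho^{-N})$, and it is supported in the tubes and a ball.
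- $Z[h]-h$ has exterior order $\gamma$ for every $\gamma>d-1$. For $h=s_z$ it has exterior order 0.
- $Z[h]\in\mathcal H$ if $h$ is a decaying harmonic.

From now on $N$ is large.

*Step 2. Existence.* Let $\vartheta(t)$ be smooth, equal to $0$ for $t\le-1$ and to $\pi/2$ for $t\ge0$. Put

$$
\xi_i=\cos\vartheta\Big(\frac1\Lambda\ln\frac{x_i}{\varepsilon y_i}\Big),\qquad \xi_0=\Big(1-\sum_{i=1}^3\xi_i^2\Big)^{1/2}.
$$

Then $\sum_{i=0}^3|\nabla\xi_i|^2\le{\rm const}\cdot\Lambda^{-2}\sum_{i=1}^3x_i^{-2}$. We use the identity

$$
\int|\nabla f|^2=\sum_{i=0}^3\int|\nabla(\xi_if)|^2-\sum_{i=0}^3\int|\nabla\xi_i|^2|f|^2 .
$$

Apply (A1) to $\xi_if$ at fixed $\mathbf y_i$, noting that $\xi_3f$ is odd in $\mathbf x_3$. Hardy's inequality bounds the last sum, and we find

$$
\langle f,(H-V_c)f\rangle\ge\Big(\delta-\frac{\rm const}{\Lambda^2}\Big)\int|\nabla f|^2,\qquad V_c=v_0+\sum_{i=1}^3(1-\xi_i^2)v_i .
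$$

For large $\Lambda$ the bounded form $H-V_c$ is coercive on $\mathcal H$. The potential $V_c$ is bounded and compactly supported, so its form is compact.

By the Fredholm alternative and (A2), $Hf=-HZ[s_z]$ has a solution $f\in\mathcal H$. Local elliptic estimates show that $f$ is bounded. Thus $\Psi=Z[s_z]+f$ is a solution of the required kind.

*Step 3. From the exterior to the tubes.* Let $f$ be polynomially bounded and of exterior order $\gamma$. Suppose that $Hf=O(\rho^{-N})$ is supported in the tubes and a ball. We claim that, if $\tau<-\gamma-2$ and $\tau<N-3/2$, then for small $\varepsilon$

$$
\int_{x_i<\varepsilon y_i/2,\ y_i>1}y_i^{2\tau}\,\frac{|f|^2}{x_i^2}\,d^6X<\infty . \tag{B.2}
$$

Drop the index $i$ and take

$$
\eta=\zeta\Big(\frac{x}{\varepsilon y}\Big)\,\zeta_1(y)\;y^\tau\,(1+y/Y)^{-p}.
$$

The cutoff $\zeta$ equals 1 on $[0,\frac12]$ and vanishes beyond 1. The cutoff $\zeta_1$ removes a bounded range of $y$, so that only $v_i$ acts on the support of $\eta$. The exponent $p$ is large enough for all integrals to converge. By (A1) and Hardy's inequality,

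$$
\frac\delta4\int\frac{\eta^2|f|^2}{x^2}\le\langle\eta f,H\eta f\rangle={\rm Re}\int\eta^2\bar f\,Hf+\int|\nabla\eta|^2|f|^2 .
$$

We bound the terms on the right in turn.

- The gradient of the weight $y^\tau(1+y/Y)^{-p}$ contributes at most $3(|\tau|+p)^2\varepsilon^2\int\eta^2|f|^2/x^2$. For small $\varepsilon$ this is absorbed on the left.
- The gradient of $\zeta$ is $O(1/\rho)$ and lies outside narrower cones. It contributes at most a constant times $\int^\infty\rho^{2\tau+2\gamma+3}d\rho$, which is finite.
- The gradient of $\zeta_1$ is supported in a bounded set.
- The term with $Hf$ is at most $\frac\delta{16}\int\eta^2|f|^2/x^2+\frac4\delta\int\eta^2x^2|Hf|^2$, and the last integral is finite.

All bounds are uniform in $Y$. Letting $Y\to\infty$ proves Eq. (B.2).

*Step 4. From the tubes to the exterior.* Suppose also that $\gamma\le0$. Choose $\tau\in(-\gamma-\frac94,-\gamma-2)$ with $\tau-\frac32$ not an integer, and assume $\tau<N-\frac32$. The source

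$$
J=-\Delta f=Hf-\Big(v_0+\sum_iv_i\Big)f
$$

is supported in the tubes and a ball. By Eq. (B.2), $(1+\rho)^\tau J\in L^2$. The tubes have volume proportional to $R^3$ between the radii $R$ and $2R$, so the Cauchy–Schwarz inequality gives

$$
\int_{R<\rho<2R}|J|\le{\rm const}\cdot R^{3/2-\tau}. \tag{B.3}
$$

Let $G=1/(4\pi^3\rho^4)$. Since $\tau>-5/2$, the convolution $G*J$ converges.

For large $X$ outside the cones and $X'$ in the support of $J$, we have $|X-X'|\ge{\rm const}\cdot(|X|+|X'|)$. Subtract from $G(X-X')$ its Taylor terms in $X'$ of all degrees $K<\tau-3/2$. Let $K_0$ be the number of these degrees.

- For $|X'|<|X|/2$ the remainder is $O(|X'|^{K_0}|X|^{-K_0-4})$.
- For $|X'|\ge|X|/2$ it is $O\big(|X'|^{-4}+\sum_{K<K_0}|X'|^K|X|^{-K-4}\big)$.

Summing Eq. (B.3) over dyadic shells gives, outside the cones,

$$
G*J=\sum_{K<\tau-3/2}\frac{P_K}{\rho^{2K+4}}+O(\rho^{-\tau-5/2}). \tag{B.4}
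$$

The $P_K$ are harmonic polynomials with the symmetries of $f$.

The function $f-G*J$ is tempered and harmonic, so it is a polynomial. It is bounded on an open cone, so it is constant, and it vanishes by antisymmetry. Thus Eq. (B.4) holds for $f$.

Because $f$ has exterior order $\gamma$, the terms with $-K-4>\gamma$ vanish. Subtract $Z[P_K/\rho^{2K+4}]$ from $f$ for any remaining term. The new function satisfies the hypotheses of Step 3, with exterior order $-\tau-5/2<\gamma-1/4$.

*Step 5. Iteration and uniqueness.* Start from $\gamma=0$ and repeat Step 4 until $\gamma\le1-N$. Then apply Step 3 with $\tau=N-4$, followed by local elliptic estimates on unit balls. The result is

$$
f=\sum_KZ\big[P_K/\rho^{2K+4}\big]+O(\rho^{5-N}) \tag{B.5}
$$

in all directions, with the same error for the gradient.

Apply this first to the difference of two solutions of the kind specified in the theorem. Equation (B.5) shows that the difference belongs to $\mathcal H$, so it vanishes by (A2). In particular, the solution of Step 2 does not depend on $N$.

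Now apply Eq. (B.5) to the function $f$ of Step 2. Since $N$ is arbitrary, this gives Eqs. (11) and (12) with the stated uniformity. The $h_n$ are unique because they are coefficients of an asymptotic expansion. ∎

## APPENDIX C: THE COEFFICIENT OF THE LOGARITHM

Define, with the angular integral taken at $y=1$,

$$
[n,n']=\sum_{i,lm}(2l+1)\oint d\hat{\mathbf y}\;C^{(n)*}_{i,lm}\,A^{(n')}_{i,lm}.
$$

At $\nu=-3$ only the functions with $(l,\lambda)=(0,1)$ and $(1,0)$ have poles. For the singular parts $y^{\nu-1}\hat y_z/x$ and $y^\nu x_z/x^3$, Eq. (6) gives the residues $16y_z/(3\pi\rho^6)$ and $16x_z/(\pi\rho^6)$.

By symmetry, the logarithmic terms of $\Psi^{(6)}$ add up to $\beta_0\,s_z\rho^{-6}\ln(\rho/b)$ for some $\beta_0$. Take the scalar product of the gradient of the linear function $\beta_0s_z$ with $\nabla s_z$, whose square is $w^2$. This gives $w^2\beta_0=[0,6]/\pi^3$. By Eq. (10),

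$$
\beta=-\pi^3c^3\beta_0=-\frac{c^3}{w^2}\,[0,6]. \tag{C.1}
$$

For $1\le n\le5$ and $n'=6-n$, the current $\Psi^{(n)}\nabla\Psi^{(n')}-\Psi^{(n')}\nabla\Psi^{(n)}$ is divergence free and homogeneous of degree $-5$. Its total flux through the three surfaces $x_i=\varepsilon y_i$, between two fixed radii, therefore vanishes.

Expand this flux in $\varepsilon$ using Eq. (4). Products of two regular or two singular terms give only odd powers. The constant term comes from the Wronskian of $x^l$ and $x^{-l-1}$, and its vanishing gives

$$
[n,6-n]=[6-n,n]. \tag{C.2}
$$

Write the regular value of $\Psi^{(n)}$ on plane 1 as $S_ny^{1-n}\hat y_z$. From Eq. (15),

$$
S_0=c,\quad S_1=-ua_0,\quad S_2=u\kappa_1a_0^2,\quad S_3=\kappa_0\sigma_3-\frac3{c^2}\big[(1-u)a_1+\tilde a_1\big].
$$

Write the regular $\mathbf x$ gradient at $y=1$ as $g_\perp(\hat{\mathbf z}-\hat y_z\hat{\mathbf y})+g_\parallel\hat y_z\hat{\mathbf y}$, and define

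$$
P_{nn'}=\sum_i\frac{\alpha_{i1,0}}3\left(2g_\perp^{(n)}g_\perp^{(n')}+g_\parallel^{(n)}g_\parallel^{(n')}\right)_i .
$$

We now insert Eq. (8) and use Eq. (C.2). In units of $16\pi^2/3$,

$$
\begin{aligned}
{}[0,6]&=-2a_0S_0S_5-3P_{03},\\
-2a_0S_0S_5=[5,1]=[1,5]&=-2a_0S_1S_4+2a_0^2r_0S_1S_2-3P_{12},\\
-2a_0S_1S_4=[4,2]=[2,4]&=-2a_0S_2S_3+2a_0^2r_0S_1S_2-3P_{12}.
\end{aligned}\tag{C.3}
$$

The $r_0$ terms follow from $\Delta_{\mathbf y}(y^j\hat y_z)=(j-1)(j+2)y^{j-2}\hat y_z$. The other terms of Eq. (8) drop out for two reasons. First, $C^{(0)}$ is harmonic and has no part with $l\ge2$. Second, $\hat y_z/y^2$ and $1/y$ are harmonic.

It remains to find the gradients. On plane 1 we use $\mathbf x_2=c\mathbf y_1+u\mathbf x_1$ and $\mathbf y_2=c\mathbf x_1-u\mathbf y_1$. On plane 3 we use $\mathbf x_1=\mathbf y_3\cos\chi-\mathbf x_3\sin\chi$ and $\mathbf y_1=\mathbf y_3\sin\chi+\mathbf x_3\cos\chi$.

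The pair $(g_\perp,g_\parallel)$ of $\mathcal W^\nu$ is then $-I_\nu(\varphi)$ on plane 1 and $2I_\nu(\chi)$ on plane 3, where

$$
I_\nu(\theta)=\Big(\Phi_\nu\cos\theta,\ \frac{d}{d\theta}(\Phi_\nu\sin\theta)\Big).
$$

For $s_z$ it is $-(1-u)(1,1)$ on plane 1 and $w(1,1)$ on plane 3. Equation (13) gives

$$
\Phi_2=\frac1{\cos\theta},\qquad\Phi_1=\frac2\pi\,\frac{\theta-\sin\theta\cos\theta}{\cos\theta\,\sin^3\theta},\qquad\Phi_0=\frac{1-\theta\cot\theta}{\cos\theta\,\sin^2\theta}.
$$

Differentiating, we obtain

$$
I_2=(1,\sec^2\theta),\qquad 2I_{0\perp}+I_{0\parallel}=\sec^2\theta,\qquad 2I_{1\perp}+I_{1\parallel}\sec^2\theta=\frac2\pi Q(\theta).
$$

The dipole terms in $\Psi^{(3)}$ have gradients proportional to $\hat{\mathbf z}-3\hat y_z\hat{\mathbf y}$, which average to zero in $P_{03}$. Using $w\cos\chi=c$, we find

$$
P_{03}=\frac{2\sigma_3}{c^2}\big[(1-u)a_1+\tilde a_1\big],\qquad P_{12}=\frac{4\sigma_1\sigma_2}\pi\Big[a_1Q(\varphi)+\frac{2\tilde a_1}{w^3}Q(\chi)\Big].
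$$

Equations (C.1) and (C.3) now give Eq. (16).

## APPENDIX D: THE ZERO-RANGE WAVE FUNCTION

For $-1<{\rm Re}\,\nu<0$ define

$$
\ln F(\nu)=-\frac12\int_{-\infty}^\infty dt\,\mathcal L(t)\left[\cot\pi(it-\nu)-\cot\pi\big(it+\tfrac12\big)\right]. \tag{D.1}
$$

The function $\mathcal L$ is analytic in a strip about the real axis and grows logarithmically. Plemelj's formula on the two edges of the domain gives

$$
F(\nu-1)=-\kappa(\nu)F(\nu). \tag{D.2}
$$

Since $\kappa$ is holomorphic for $|{\rm Re}\,\nu|<3$, this continues $F$ holomorphically to $-4<{\rm Re}\,\nu<\eta_0$ for some $\eta_0>0$. The logarithmic derivative of Eq. (D.1) is

$$
g(\nu)=\frac{F'(\nu)}{F(\nu)}=-\frac\pi2\int_{-\infty}^\infty\frac{\mathcal L(t)\,dt}{\sin^2\pi(it-\nu)}. \tag{D.3}
$$

It is real on ${\rm Re}\,\nu=-1/2$ and grows like $\ln|{\rm Im}\,\nu|$. Hence $F$ grows at most as a power along vertical lines.

Put

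$$
\mathcal A(\nu)=\sigma_3\,|a_0|^{-\nu}\,\frac{\pi F(\nu)}{F(0)\sin\pi\nu}.
$$

This function decays exponentially along vertical lines, has residue $\sigma_3$ at $\nu=0$, and satisfies $\mathcal A(\nu-1)=|a_0|\kappa(\nu)\mathcal A(\nu)$. We claim that

$$
\Psi=s_z+\sigma_1\mathcal W^2+\sigma_2\mathcal W^1+\sigma_3\mathcal W^0+\int_{{\rm Re}\,\nu=-1/2}\frac{d\nu}{2\pi i}\,\mathcal A(\nu)\,\mathcal W^\nu . \tag{D.4}
$$

This function is harmonic off the planes 1 and 2. On plane 1, its regular value multiplied by $-a_0=|a_0|$ is $\hat y_z$ times

$$
\sigma_1y+\sigma_2+\frac{\sigma_3}y+\frac{|a_0|\kappa_0\sigma_3}{y^2}+\int_{{\rm Re}\,\nu=-3/2}\frac{d\nu}{2\pi i}\,\mathcal A(\nu)\,y^{\nu-1}.
$$

The fourth term is the residue of the integrand at $\nu=-1$, so it moves the contour back to ${\rm Re}\,\nu=-1/2$. The result is the singular amplitude of Eq. (D.4), which verifies Eq. (5).

Moving the contour in Eq. (D.4) just to the right of $\nu=0$ cancels $\sigma_3\mathcal W^0$. This shows that $\Psi=o(\rho^{-2})$ at the origin.

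For large $\rho$ we move the contour to ${\rm Re}\,\nu=-7/2$. The poles at $-1$ and $-2$ give $\Psi^{(4)}$ and $\Psi^{(5)}$. At $\nu=-3+\epsilon$ both factors have poles:

$$
\mathcal A=\frac{\sigma_6}\epsilon\Big[1+\epsilon\big(g(-3)-\ln|a_0|\big)+\cdots\Big],
$$

$$
W^\nu=\Big(\frac bc\Big)^\epsilon\Big[\frac{16\,y_z}{3\pi\rho^6\,\epsilon}+W^{-3,0}+\cdots\Big],
$$

where $\sigma_6=u\kappa_0\kappa_1^2\kappa_2a_0^6$. The residue consists of the $W^{-3,0}$ terms of Eq. (9) and a harmonic term, which is $h_6$. Since $y_{1z}-y_{2z}=(1+u)s_z/c$, comparison with Eq. (10) gives

$$
D_b=\beta\Big[\ln\frac b{c|a_0|}+g(-3)\Big].
$$

Equation (D.2) and the evenness of $\kappa$ imply

$$
g(-3)=g(0)-\frac{\kappa'(1)}{\kappa_1}-\frac{\kappa'(2)}{\kappa_2}.
$$

A constant $\mathcal L$ in Eq. (D.3) would give $g=-\mathcal L$. Subtracting $\mathcal L(0)$ from the integrand and letting $\nu\to0$ therefore yields

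$$
g(0)=-\mathcal L(0)+\pi\int_0^\infty\frac{\mathcal L(t)-\mathcal L(0)}{\sinh^2\pi t}\,dt ,
$$

which completes the derivation of Eq. (21). If $\kappa_1=0$, then $\sigma_3=0$, Eq. (D.4) ends after three terms, and $D=0$.
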